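\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\shm}{\textsc{SHM}}
\newcommand{\cacq}{\textsc{CA-CQ}}
\newcommand{\smf}{\textsc{SMF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Arcs}{\mathcal{A}}

\title{Tight Bounds for Near-Feasible Stable Matchings and Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the capacities of a complex matching market have to be moved before a stable solution is guaranteed to exist. For Stable Hypergraph Matching with edges of size at most $\ell$, Cs\'aji showed that a change of $\ell-1$ per vertex suffices, with the total capacity growing by between $0$ and $\ell-1$. We prove that the optimal change per vertex is $\Theta(\sqrt{\ell})$. For every $\ell\ge3$, a change of $\min\{\ell-2,10\sqrt{\ell}\}$ suffices, with the same guarantee on the total, and a change of more than $\sqrt{\ell}/4$ can be necessary. The guarantee on the total is best possible. For College Admission with Common Quotas, with each college subject to at most $\ell$ quotas, the optimal change is again $\Theta(\sqrt{\ell})$. For Stable Multicommodity Flow with $k$ commodities it is exactly $\lfloor k/2\rfloor$, where the previous bound was $k-1$.

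The square-root upper bounds use the recent solution of the Koml\'os problem. The matching lower bounds come from markets in which stability forces the capacity vector into a prescribed lattice. For flows we use a fixed point argument that anticipates the rounding error.
\end{abstract}

\section{Introduction and Related Work}

Centralized markets for school seats, university places and residency positions aim at outcomes that no group of participants wants to abandon. In the two-sided model of \citet{GS} such a stable outcome always exists. The guarantee is lost when contracts involve several agents, as in the Stable Hypergraph Matching problem (\shm) of \citet{AF}. It is also lost when colleges share overlapping quotas, as in College Admission with Common Quotas (\cacq), studied by \citet{BFIM}. Likewise, the stable flows of \citet{Fl} can be chosen integral, but this fails in the Stable Multicommodity Flow problem (\smf) of \citet{KP}.

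All three models have stable \emph{fractional} solutions; for matchings this follows from the lemma of \citet{Sc}, see \citet{AF} and \citet{BF16}. \citet{NV} discovered that rounding such a solution can give an integral one that is stable for slightly different capacities. In resident allocation with couples, they showed that a change of two per hospital is enough. The work closest to ours is that of \citet{Cs25}, who developed this approach for the three models above. He proved that a change of $\ell-1$ suffices for \shm\ with edges of size at most $\ell$, that $2\ell-1$ suffices for \cacq\ with at most $\ell$ quotas per college, and that $k-1$ suffices for \smf\ with $k$ commodities.

Since then, \citet{CMV} have combined near-feasibility with group fairness, and \citet{Gl} has studied incentives and optimal capacity changes in graphs. \citet{Cs26} proved that near-feasible stable matchings with couples are PPAD-hard to find. We are not aware of a published improvement of the three bounds above, or of a lower bound for these models that grows with $\ell$ or $k$.

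The rounding step belongs to discrepancy theory. Iterative rounding goes back to \citet{BF81}, whose bound was sharpened by \citet{BH}. Recently, \citet{AHMV} used this method to find spanning subhypergraphs of regular $\ell$-uniform hypergraphs with all degrees within $\ell-2$ of a target. \citet{GFL} proved the Koml\'os conjecture, and with it the square-root bound conjectured by Beck and Fiala. \citet{AS} improved the constant, and \citet{Li} gave a version with polynomial bit complexity. Together with the digit-by-digit rounding of \citet{LSV}, these results readily give an $O(\sqrt\ell)$ bound for \shm\ if the total capacity is left unconstrained.

Lower bounds do not transfer in the same way. A fractional solution that is hard to round proves nothing by itself, because the modified market may have a stable matching that is not a rounding of it. Moreover, the capacities inside any gadget may be modified too.

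\subsection{Contributions}

\begin{itemize}
\item \emph{Stable Hypergraph Matching.} For every $\ell\ge3$ we replace the bound $\ell-1$ by $\min\{\ell-2,10\sqrt\ell\}$, while the total capacity still grows by between $0$ and $\ell-1$ (Theorem~\ref{thm:shm}). We show that a change of more than $\sqrt\ell/4$ can be necessary and that the range for the total cannot be shortened (Theorem~\ref{thm:shm-lower}). So the optimal change is $\Theta(\sqrt\ell)$, and for $\ell=3$ it is exactly one.

\item \emph{College Admission with Common Quotas.} We replace $2\ell-1$ by $\min\{2\ell-2,10\sqrt\ell\}$ and prove the same lower bound $\sqrt\ell/4$ (Theorem~\ref{thm:cacq}).

\item \emph{Stable Multicommodity Flow.} We replace $k-1$ by $\lfloor k/2\rfloor$ (Theorem~\ref{thm:smf}) and prove that this is optimal for every $k\ge2$ (Theorem~\ref{thm:smf-lower}). As in \citet{Cs25}, the commodity-specific capacities stay fixed.
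\end{itemize}

Only the square-root upper bounds depend on the recent work on the Koml\'os problem.

\section{Preliminaries}

We use the models of \citet{Cs25}. Preferences may contain ties, $\succ$ denotes strict preference, and all capacities are nonnegative integers. We write $[k]=\{1,\dots,k\}$. The all-one vector is $\one$, the all-one matrix is $J$, and $A_v$ is row $v$ of a matrix $A$.

A matrix is \emph{$\ell$-sparse} if its entries are $0$ or $1$ and each column has at most $\ell$ ones. A \emph{rounding} of $x\in[0,1]^E$ is a vector $y\in\{0,1\}^E$ with $y_e=x_e$ whenever $x_e\in\{0,1\}$.

\subsection{Stable Hypergraph Matching}

An instance consists of a hypergraph $(V,E)$ with incidence matrix $A$, capacities $q\in\Z_+^V$, and a preference order of each vertex over its incident edges. Parallel edges are allowed. A \emph{fractional matching} is a vector $x\in[0,1]^E$ with $Ax\le q$, and it is a \emph{matching} if it is integral. A vertex $v$ is \emph{saturated} if $A_vx=q(v)$.

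An edge $e$ \emph{blocks} $x$ if $x_e<1$ and each $v\in e$ is unsaturated or has an incident edge $f$ with $x_f>0$ and $e\succ_vf$. If no edge blocks $x$, then $x$ is \emph{stable}.

\subsection{College Admission with Common Quotas}

There are students, colleges, and a set $E$ of acceptable student--college pairs. Students rank their acceptable colleges. We are also given a family of sets of colleges that includes all singletons. Each set $C$ in the family has a quota $q(C)$ and a ranking $\succ_C$ of its applicants, consistent with the rankings of its colleges.

Let $Q$ be the matrix with a row for each set $C$, a column for each pair $(s,c)\in E$, and entry $1$ if $c\in C$ and $0$ otherwise. If each college lies in at most $\ell$ sets, then $Q$ is $\ell$-sparse. A \emph{fractional matching} is a vector $x\in[0,1]^E$ with $Qx\le q$ that gives each student total weight at most one.

A pair $(s,c)\in E$ \emph{blocks} $x$ if both of the following hold.
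\begin{itemize}
\item[--] Student $s$ has total weight below one, or has positive weight at a college strictly worse than $c$.
\item[--] Each set $C\ni c$ has $Q_Cx<q(C)$, or gives positive weight to a student $s'$ with $s\succ_Cs'$.
\end{itemize}
Again, $x$ is \emph{stable} if no pair blocks it.

\subsection{Stable Multicommodity Flow}

Let $(V,\Arcs)$ be a directed graph, and let $\delta(v)$ and $\rho(v)$ be the sets of arcs leaving and entering $v$. Commodity $j\in[k]$ has terminals $s^j,t^j$ and capacities $c^j(a)$, and each vertex $v$ has a ranking $\succ_v^j$ of its incident arcs for this commodity. Each arc $a$ has an aggregate capacity $c(a)$ and a ranking $\succ_a$ of the commodities.

A \emph{multicommodity flow} $f=(f^1,\dots,f^k)$ satisfies $0\le f^j\le c^j$, conservation of $f^j$ outside $\{s^j,t^j\}$, and $f(a):=\sum_jf^j(a)\le c(a)$. An arc is \emph{saturated} if $f(a)=c(a)$. A directed walk with arcs $a_1,\dots,a_l$, $l\ge1$, from $u$ to $v$ \emph{blocks} $f$ for commodity $j$ if:
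\begin{itemize}
\item[(B1)] $f^j(a_i)<c^j(a_i)$ for all $i$;
\item[(B2)] $u=s^j$, or some $b\in\delta(u)$ has $f^j(b)>0$ and $a_1\succ_u^jb$;
\item[(B3)] $v=t^j$, or some $b\in\rho(v)$ has $f^j(b)>0$ and $a_l\succ_v^jb$;
\item[(B4)] each saturated $a_i$ has $f^{j'}(a_i)>0$ for some $j'$ with $j\succ_{a_i}j'$.
\end{itemize}
The flow is \emph{stable} if no walk blocks it for any commodity.

\subsection{Scarf's Lemma and Vector Balancing}

We need Scarf's lemma only through the following consequence.

\begin{lemma}[\citealp{Sc,BF16}; {\citealp[Sections 3.1 and 4]{Cs25}}]\label{lem:scarf}
Every instance of \shm\ or \cacq\ has a rational stable fractional matching, and Scarf's algorithm finds one.
\end{lemma}

The next statement was proved by \citet[Theorem 1.1]{GFL} with $K=3\sqrt{2\pi}$. The constant below is due to \citet{AS}, and the algorithm to \citet{Li}.

\begin{lemma}\label{lem:komlos}
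Let $K=6.9013$. For any vectors $v_1,\dots,v_n\in\R^m$ with $\|v_i\|_2\le1$, there are signs $\varepsilon_i\in\{-1,1\}$ with $\|\sum_i\varepsilon_iv_i\|_\infty\le K$. For rational vectors, signs achieving the bound $99$ can be found in deterministic polynomial time.
\end{lemma}

\section{Near-feasible Stable Hypergraph Matchings}

\subsection{Preparations}

Let $x$ be a stable fractional matching. We first make all loads integral. For each vertex $v$ with $A_vx\notin\Z$, append to $A$ the unit column of $v$ and give it the value $\lceil A_vx\rceil-A_vx$. Then append a zero column, with a value in $[0,1)$ that makes the sum of all values an integer. Call the resulting matrix and vector $\bar A$ and $\bar x$.

The following is a form of the observation of \citet{NV} and \citet{Cs25} that rounding preserves stability.

\begin{lemma}\label{lem:transfer}
Let $\bar y$ be a rounding of $\bar x$, let $y$ be its restriction to $E$, and let $q'=q+\bar A(\bar y-\bar x)$. Then $q'\in\Z_+^V$, and $y$ is a stable matching for $q'$.
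\end{lemma}
\begin{proof}
The vector $\bar A\bar x=\lceil Ax\rceil$ is integral and at most $q$. Hence $q'$ is integral and $q'\ge\bar A\bar y\ge Ay\ge0$. If $x$ saturates $v$, then no column was appended for $v$, so $q'(v)=A_vy$ and $y$ saturates $v$ too. Also, $y_f>0$ implies $x_f>0$, and $y_e<1$ implies $x_e<1$. Therefore an edge that blocks $y$ for $q'$ would block $x$ for $q$.
\end{proof}

\subsection{The Rounding Algorithms}

In the next two lemmas, $A$ is any $\ell$-sparse matrix with column set $E$, and $x\in[0,1]^E$. We track the change in the total capacity by
\[
\eta(z)=\one^{\top}A(z-x),
\]
which we keep in the open interval $(-1,\ell)$. This interval has length $\ell+1$, so
\begin{equation}\label{eq:window}
\text{if $[\alpha,\beta]$ meets $(-1,\ell)$ and $\beta-\alpha\le\ell$, then $\alpha$ or $\beta$ lies in $(-1,\ell)$.}
\end{equation}

The first algorithm removes one binary digit at a time, following \citet{LSV}. It moves coordinates in opposite pairs, a standard way to preserve sums. We choose the pairs in order of edge size, which lets us control $\eta$.

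\begin{lemma}\label{lem:pairs}
Let $E$ be partitioned into groups, on each of which $x$ has an integral sum. Then $x$ has a rounding $y$ with the same group sums and $\|A(y-x)\|_\infty\le10\sqrt\ell$. If there is only one group, we can also ensure $\eta(y)\in(-1,\ell)$. For rational $x$, the same can be achieved in polynomial time with $141$ in place of $10$.
\end{lemma}
\begin{proof}
Let $T$ be the least integer with $2^T\ge5\ell|E|$. Round each $2^Tx_e$ up or down so that the group sums are preserved. This is possible because each group sum is an integer between the sum of the floors and the sum of the ceilings. Dividing by $2^T$ gives $z\in[0,1]^E$ with $\|A(z-x)\|_1\le1/5$. In particular, $\eta(z)\in(-1,\ell)$.

We perform a step for each $t=T,T-1,\dots,1$. At its start, $2^tz$ is integral. Call $e$ \emph{odd} if $2^tz_e$ is odd. Each group has an integral sum, so it has an even number of odd elements. Sort these by the number of ones in their columns, and pair the first with the second, the third with the fourth, and so on.

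The difference of the two columns in a pair has Euclidean norm at most $\sqrt{2\ell}$. Applying Lemma~\ref{lem:komlos} to these differences gives a vector $d$ with entries $1$ and $-1$ on each pair, in some order, and zero elsewhere, such that $\|Ad\|_\infty\le K\sqrt{2\ell}$. Replace $z$ by one of $z\pm2^{-t}d$. Both candidates lie in $[0,1]^E$, have the same group sums as $z$, and become integral when multiplied by $2^{t-1}$. Coordinates equal to $0$ or $1$ are not odd and do not move.

The final vector $y$ is therefore a rounding of $x$, and
\[
\|A(y-x)\|_\infty\le\tfrac15+K\sqrt{2\ell}\sum_{t=1}^T2^{-t}\le\tfrac15+9.76\sqrt\ell\le10\sqrt\ell .
\]

Suppose there is one group, and let $w_1\le\dots\le w_{2p}$ be the column sums of the odd elements in some step. Then $|\one^\top Ad|\le\sum_i(w_{2i}-w_{2i-1})\le\ell$. So the values of $\eta$ at the two candidates differ by at most $2^{1-t}\ell\le\ell$, and $\eta(z)$ lies between them. By \eqref{eq:window}, one candidate keeps $\eta$ in $(-1,\ell)$, and we choose it.

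For the algorithm, divide the differences by a rational number between $\sqrt{2\ell}$ and $1.42\sqrt\ell$, and use the second part of Lemma~\ref{lem:komlos}. The error is at most $\frac15+99\cdot1.42\sqrt\ell\le141\sqrt\ell$.
\end{proof}

The second algorithm is better for small $\ell$. Its row bound refines the method of Beck and Fiala in the spirit of \citet{BH} and \citet{AHMV}. What we add is that $\eta$ can be controlled at the same time.

\begin{lemma}\label{lem:small}
If $\ell\ge3$ and $Ax$ is integral, then $x$ has a rounding $y$ with $\|A(y-x)\|_\infty\le\ell-2$ and $\eta(y)\in(-1,\ell)$. For rational $x$, it can be found in polynomial time.
\end{lemma}
\begin{proof}
Start with $z=x$. Let $F$ be the current set of fractional coordinates of $z$, and let $F_v=\{e\in F:A_{ve}=1\}$. Call row $v$ \emph{active} if $|F_v|\ge\ell$, and let $m$ be the number of active rows. Let $N$ be the space of vectors $d$ supported on $F$ with $A_vd=0$ for all active $v$.

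\emph{Phase 1.} While $N\ne\{0\}$, choose a nonzero $d\in N$ and move $z$ to an endpoint of the segment $(z+\R d)\cap[0,1]^E$. Each move shrinks $F$. We keep $\eta(z)\in(-1,\ell)$ as follows.

If $\dim N\ge2$, choose $d$ with $\one^\top Ad=0$. If $\dim N=1$, then $|F|\le m+1$, so the inactive rows contain at most $\ell|F|-\ell m\le\ell$ ones in the columns of $F$. Only these ones affect $\eta$ along the segment, and each coordinate varies by at most $1$. So the values of $\eta$ at the endpoints differ by at most $\ell$, and \eqref{eq:window} gives a suitable endpoint.

At the first moment when a row $v$ is inactive, we still have $A_vz=A_vx\in\Z$. If $F_v$ is then nonempty, the sum of $z$ on $F_v$ is an integer between $1$ and $|F_v|-1$. Hence every rounding of this $z$ has error at most $|F_v|-1\le\ell-2$ in row $v$. If $F_v$ is empty, the error is zero. So we are done if Phase 1 ends with $F=\emptyset$.

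\emph{Phase 2.} Otherwise $N=\{0\}$ gives $|F|\le m$, while counting ones gives $\ell m\le\ell|F|$. Equality must hold. So every active row has $|F_v|=\ell$, and every column in $F$ has exactly $\ell$ ones, all in active rows. From now on we consider only active rows. Put $r_v=\sum_{e\in F_v}z_e\in\{1,\dots,\ell-1\}$.

It remains to choose the set $Y\subseteq F$ of coordinates that are rounded up. Call $Y$ \emph{good} if $\bigl||Y\cap F_v|-r_v\bigr|\le\ell-2$ for all $v$. Equivalently, $F_v\not\subseteq Y$ whenever $r_v=1$, and $F_v\cap Y\ne\emptyset$ whenever $r_v=\ell-1$. A regular bipartite graph has a perfect matching, so the sets $F_v$ have distinct representatives. Since $\ell-1\ne1$, the representatives of the rows with $r_v=\ell-1$ form a good set $Y_0$.

Choosing $Y$ changes $\eta$ by
\[
s(Y)=\sum_v\bigl(|Y\cap F_v|-r_v\bigr)=\ell|Y|-\sum_vr_v .
\]
We claim that $s(Y)\ge0$ if $Y$ is good and no single element can be added while keeping it good. Let $Z=F\setminus Y$. For each $e\in Z$ we can choose a row $v$ with $r_v=1$ and $F_v\cap Z=\{e\}$. These $|Z|$ rows are distinct, and each contributes $\ell-2$ to $s(Y)$. Any other row, with $p_v=|F_v\cap Z|$, contributes
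\[
\ell-p_v-r_v\ \ge\ \max\{1-p_v,\,2-\ell\}\ \ge\ -\frac{\ell-2}{\ell-1}\,p_v .
\]
The numbers $p_v$ of these other rows sum to $(\ell-1)|Z|$, which proves the claim. Replacing $Y$ by $F\setminus Y$ and $r_v$ by $\ell-r_v$ shows that $s(Y)\le0$ if no single element can be removed from the good set $Y$.

Starting from $Y_0$, add elements one at a time for as long as the set stays good. Separately, remove elements from $Y_0$ in the same way. This gives a chain of good sets along which $s$ rises, in steps of $\ell$, from a nonpositive to a nonnegative value. By \eqref{eq:window}, some set in the chain has $\eta(z)+s(Y)\in(-1,\ell)$.

Phase 1 solves at most $|E|$ linear systems with small integer coefficients. We may take each $d$ integral and of polynomial size, and then each move multiplies the common denominator of $z$ by at most $\|d\|_\infty$. Phase 2 needs one bipartite matching and two greedy searches. So the running time is polynomial.
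\end{proof}

\begin{theorem}\label{thm:shm}
Let $\ell\ge3$. Every instance of \shm\ with edges of size at most $\ell$ has a stable matching for some capacities $q'$ with
\[
\|q'-q\|_\infty\le\min\{\ell-2,\,10\sqrt\ell\}
\qquad\text{and}\qquad
0\le\sum_{v\in V}\bigl(q'(v)-q(v)\bigr)\le\ell-1 .
\]
Given a stable fractional matching, the capacities and the matching can be found in polynomial time, with $141$ in place of $10$.
\end{theorem}
\begin{proof}
Take $x$ from Lemma~\ref{lem:scarf}. Round $\bar x$ with respect to $\bar A$ by Lemma~\ref{lem:pairs} with a single group, or by Lemma~\ref{lem:small}, whichever has the smaller bound. Then apply Lemma~\ref{lem:transfer}. The total change $\one^\top\bar A(\bar y-\bar x)$ is an integer in $(-1,\ell)$.
\end{proof}

We remark that the changes can all be made in one direction if the total is not constrained. Let $\Delta$ be the integer part of the bound. Applying the theorem to the capacities $q(v)+\Delta$ gives $q\le q'\le q+2\Delta\one$. Applying it to $\max\{q(v)-\Delta,0\}$ gives $q-2\Delta\one\le q'\le q$, because Lemma~\ref{lem:transfer} never changes a zero capacity.

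\subsection{Lower Bounds}

We construct markets in which every stable matching saturates every vertex, even after the capacities are modified. The modified capacity vector must then lie in the lattice spanned by the edges.

Let $h\ge2$ and $n=2h-1$. An $n\times n$ matrix $B$ with entries $0$ and $1$ is an \emph{$h$-tournament matrix} if
\[
B+B^\top=I+J\qquad\text{and}\qquad B\one=B^\top\one=h\one .
\]
Such a matrix has unit diagonal. One exists for every $h$: put $B_{ij}=1$ exactly when $i-j\in\{0,\dots,h-1\}$ modulo $n$. For every $d\in\R^n$,
\begin{equation}\label{eq:pd}
d^\top Bd=\tfrac12\|d\|_2^2+\tfrac12(\one^\top d)^2\ge\tfrac12\|d\|_2^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $B$ is therefore invertible and $\|B^{-1}\xi\|_2\le2\|\xi\|_2$ for all $\xi$.

Given $B$, a vector $b\in\{0,\dots,h\}^n$ and $R\in\Z_+$, put
\[
L=2n(h+R),\qquad U=hL+h+R+1 .
\]
The instance $\mathcal I(B,b,R)$ has vertex set $[n]$. For each $j\in[n]$ it has $U$ parallel edges of \emph{type} $j$, each equal to $\{i:B_{ij}=1\}$. So every edge has size $h$ and every vertex has degree $hU$. Vertex $i$ has any strict preference order in which the edges of type $i$ come last. The capacities are
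\[
q=h(U-L)\one-b .
\]

\begin{lemma}\label{lem:lattice}
Suppose that $\|q'-q\|_\infty\le R$ and that $\mathcal I(B,b,R)$ has a stable matching for the capacities $q'$. Then this matching saturates every vertex. In particular, $q'\in B\Z^n$.
\end{lemma}
\begin{proof}
Let $u_j$ be the number of edges of type $j$ outside the matching, and let $\beta=hU\one-q'$. The vector of unused capacities is
\[
w=q'-B(U\one-u)=Bu-\beta\ge0 .
\]
We have $\beta=hL\one+\xi$, where $\xi=b+q-q'$ satisfies $\|\xi\|_\infty\le h+R$. Hence $\beta_i<U$ for all $i$. Also $\|B^{-1}\xi\|_2\le2\sqrt n(h+R)\le L$, so
\[
u^*:=B^{-1}\beta=L\one+B^{-1}\xi\ge0 .
\]

Suppose $u_j>0$, and let $e$ be an edge of type $j$ outside the matching. As $e$ does not block, some saturated vertex $i\in e$ prefers all of its matching edges to $e$. Saturation gives $u_i\le B_iu=\beta_i<U$, so the matching contains an edge of type $i$. Vertex $i$ ranks this edge below all edges of other types, so $i=j$. Thus $u_j>0$ implies $w_j=0$, that is, $u^\top w=0$.

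We finish with the usual uniqueness argument for positive definite linear complementarity problems \citep{CPS}. Since $w=B(u-u^*)$, inequality \eqref{eq:pd} gives
\[
\tfrac12\|u-u^*\|_2^2\le(u-u^*)^\top w=-(u^*)^\top w\le0 .
\]
So $u=u^*$ and $w=0$, and $q'=B(U\one-u)$.
\end{proof}

To make the lattice sparse we use Hadamard matrices, the classical source of square-root lower bounds in discrepancy theory. The following construction is well known.

\begin{lemma}\label{lem:hadamard}
If $h\ge2$ is a power of two, then there is an $h$-tournament matrix $B$ with $B^\top B=\frac h2(I+J)$.
\end{lemma}
\begin{proof}
Start with $H=(1)$ and repeatedly replace $H$ by $\left(\begin{smallmatrix}H&H\\-H^\top&H^\top\end{smallmatrix}\right)$ until the order is $2h$. By induction, $H$ has entries $\pm1$, orthogonal rows and an all-one first row, and $H+H^\top=2I$. In particular, its first column is $(1,-1,\dots,-1)^\top$.

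Delete the first row and column to obtain $S$. Then $S+S^\top=2I$. Orthogonality to the first row gives $S\one=\one$, and hence $S^\top\one=\one$. From $H^\top H=2hI$ we get $S^\top S=2hI-J$. So $B=(S+J)/2$ is an $h$-tournament matrix, and $4B^\top B=2hI-J+2J+nJ=2h(I+J)$.
\end{proof}

\begin{theorem}\label{thm:shm-lower}
Let $\ell\ge3$.
\begin{itemize}
\item[(a)] There is an instance of \shm\ with strict preferences, no parallel edges and edges of size at most $\ell$, in which every $q'$ that admits a stable matching satisfies $\|q'-q\|_\infty>\sqrt\ell/4$.
\item[(b)] For every $R\in\Z_+$ there is an instance with edges of size $\ell$ in which every $q'$ that admits a stable matching and has $\|q'-q\|_\infty\le R$ satisfies $\sum_v(q'(v)-q(v))\equiv\ell-1\pmod\ell$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $h$ be the largest power of two below $\ell$, so that $\ell/2\le h\le\ell-1$ and $h\ge2$. Take $B$ from Lemma~\ref{lem:hadamard} and consider $\mathcal I(B,\frac h2\one,\ell)$. Its capacity vector is $q=(U-L-\frac12)B\one$.

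Let $q'$ admit a stable matching. We may assume $\|q'-q\|_\infty\le\ell$. By Lemma~\ref{lem:lattice}, $q'-q=Bd$ for some $d\in(\Z+\frac12)^n$. As $n$ is odd, $\one^\top d\ne0$. Therefore
\[
n\|q'-q\|_\infty^2\ge\|Bd\|_2^2=\frac h2\bigl(\|d\|_2^2+(\one^\top d)^2\bigr)>\frac{hn}8\ge\frac{\ell n}{16}.
\]

To remove the parallel edges, add to each edge a new vertex of its own, with capacity $\ell+2$. The edges now have size $h+1\le\ell$. After a change of at most $\ell$ the new vertices are never saturated, so they affect neither feasibility nor blocking.

(b) Take any $\ell$-tournament matrix $B$ and $b=(\ell-1,0,\dots,0)^\top$. In $\mathcal I(B,b,R)$ we have $\one^\top q\equiv1\pmod\ell$, while Lemma~\ref{lem:lattice} gives $\one^\top q'\equiv0\pmod\ell$.
\end{proof}

By part (b), if the total capacity may not fall, it may have to grow by $\ell-1$, however large a fixed change we allow at each vertex.

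\section{Near-feasible Solutions for College Admission with Common Quotas}

Here the unit capacities of the students must be kept, and we treat the students as the groups of Lemma~\ref{lem:pairs}. For small $\ell$, a standard linear dependence argument saves one unit over the iterative rounding of \citet{Cs25}.

\begin{lemma}\label{lem:groups}
Let $A$ be $\ell$-sparse, and let $x\in[0,1]^E$ be such that $Ax$ is integral. Let $E$ be partitioned into groups, on each of which $x$ has an integral sum. Then $x$ has a rounding $y$ with the same group sums and $\|A(y-x)\|_\infty\le2\ell-2$. For rational $x$, it can be found in polynomial time.
\end{lemma}
\begin{proof}
Proceed as in Phase 1 of Lemma~\ref{lem:small}, ignoring $\eta$. Now call a row active if $|F_v|\ge2\ell$, and require $d$ also to sum to zero on each group. As before, an inactive row ends with error at most $2\ell-2$. It remains to find a nonzero $d$ whenever $F\ne\emptyset$.

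A group that meets $F$ meets it at least twice, so there are at most $|F|/2$ such groups. There are also at most $|F|/2$ active rows. If the number of equations is less than $|F|$, we are done. Otherwise there are exactly $|F|/2$ active rows, and each column in $F$ has exactly $\ell$ ones in them. Then, on $F$, the sum of the active rows is $\ell$ times the sum of the group equations. So the $|F|$ equations are dependent, and again a nonzero $d$ exists.
\end{proof}

\begin{theorem}\label{thm:cacq}
Every instance of \cacq\ in which each college lies in at most $\ell$ sets has a stable matching for some quotas $q'$ with
\[
\|q'-q\|_\infty\le\min\{2\ell-2,\,10\sqrt\ell\}.
\]
Given a stable fractional matching, these can be found in polynomial time, with $141$ in place of $10$. For every $\ell\ge3$, some such instance requires $\|q'-q\|_\infty>\sqrt\ell/4$.
\end{theorem}
\begin{proof}
Let $x$ be a stable fractional matching. We extend $(Q,x)$ to $(\bar Q,\bar x)$ and form groups of total value one. The group of a student consists of her acceptable pairs and a new zero column, which carries her unassigned weight. For each set $C$ with $Q_Cx\notin\Z$ we add a group of two columns: the unit column of $C$, with value $\lceil Q_Cx\rceil-Q_Cx$, and a zero column with the remaining value.

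Round $\bar x$ to $\bar y$ by Lemma~\ref{lem:pairs} or Lemma~\ref{lem:groups}. Let $y$ be the restriction of $\bar y$ to $E$, and put $q'=q+\bar Q(\bar y-\bar x)$. As in Lemma~\ref{lem:transfer}, $q'$ is integral, $Qy\le q'$, and $Q_Cx=q(C)$ implies $Q_Cy=q'(C)$. Each student gets at most one college. If she has total weight one in $x$, her zero column stays at $0$, so she gets exactly one. Finally, the support of $y$ lies in that of $x$. So a pair that blocks $y$ for $q'$ would block $x$ for $q$.

For the lower bound, take the instance $\mathcal I(B,\frac h2\one,\ell)$ from the proof of Theorem~\ref{thm:shm-lower}(a). Choose its preferences so that all vertices order the edges within each type in the same way. Create a college $c_j$ for each type $j$. For each edge of type $j$, create a student who accepts only $c_j$. College $c_j$ ranks these students in their common order and has quota $U+\ell+1$. For each vertex $i$, the set $C_i=\{c_j:B_{ij}=1\}$ has quota $q(i)$ and ranks the students as $i$ ranks the edges.

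Each college lies in $h+1\le\ell$ sets, including its singleton. After a change of at most $\ell$ the individual quotas are never reached. Feasibility and blocking are then the same as in the hypergraph, so the same lower bound holds.
\end{proof}

\section{Near-feasible Stable Multicommodity Flows}

\subsection{The Upper Bound}

Rounding a given flow can move each commodity by almost one unit on an arc. We halve this error by changing the flow that is rounded. Roughly speaking, we find a fractional flow that is stable when a commodity with value between the integers $i$ and $i+1$ is charged $i+\frac12$ units of capacity. Either way of rounding then differs from the charge by $\frac12$.

Assume $\Arcs\ne\emptyset$ and let $\epsilon=1/(|\Arcs|+2)$. Define a continuous function $\varphi:\R_+\to\R_+$ as follows. For each $i\in\Z_+$, let $\varphi(i)=i$ and $\varphi=i+\frac12$ on $[i+\epsilon,i+1-\epsilon]$. Interpolate linearly in between.

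\begin{lemma}\label{lem:flowround}
Let $f^j\in\R_+^{\Arcs}$ satisfy conservation outside $\{s^j,t^j\}$. Then there is an integral $g^j$ with the same property such that $\lfloor f^j\rfloor\le g^j\le\lceil f^j\rceil$ and $|g^j(a)-\varphi(f^j(a))|\le\frac12$ for all arcs $a$.
\end{lemma}
\begin{proof}
The conservation equations and the bounds $\lfloor f^j\rfloor$ and $\lceil f^j\rceil$ define an integral polytope, by total unimodularity \citep{Sch}. So $f^j$ is the mean of a random integral point $g^j$ of this polytope. If $f^j(a)$ is within $\epsilon$ of an integer $i$, then $g^j(a)\ne i$ with probability at most $\epsilon$. Since $\epsilon|\Arcs|<1$, some outcome takes the nearest integer on all such arcs, and there the required inequality holds. On every other arc, $\varphi(f^j(a))$ is the midpoint of the two possible values of $g^j(a)$.
\end{proof}

We describe the fractional flow by cutoffs, as is common for matching markets \citep{AL}. A vertex will ration either its incoming or its outgoing arcs, in the spirit of \citet{Fl}.

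Break all ties arbitrarily, which can only create blocking walks. Number the positions in each ranking from the bottom, starting at $1$. For an arc $a=uv$, let $r_a(j)$ be the position of commodity $j$ in $\succ_a$. Let $r^j_{\rm out}(a)$ be the position of $a$ within $\delta(u)$ under $\succ_u^j$, and $r^j_{\rm in}(a)$ its position within $\rho(v)$ under $\succ_v^j$.

Let $P=\max\{k,|\Arcs|\}$. A \emph{cutoff vector} $p$ has coordinates $p_a\in[0,P]$ for $a\in\Arcs$, and $p_v^j\in[-P,P]$ for $j\in[k]$ and $v\notin\{s^j,t^j\}$. We set $p_v^j=0$ for $v\in\{s^j,t^j\}$. Writing $\langle t\rangle=\min\{1,\max\{0,t\}\}$, define for $a=uv$
\begin{equation}\label{eq:cutoff}
f^j(a)=c^j(a)\cdot\min\bigl\{\langle r_a(j)-p_a\rangle,\ \langle r^j_{\rm out}(a)+p_u^j\rangle,\ \langle r^j_{\rm in}(a)-p_v^j\rangle\bigr\},
\end{equation}
and let $\lambda(a)=\sum_j\varphi(f^j(a))$ be the total charge on $a$.

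\begin{lemma}\label{lem:fixed}
For some cutoff vector, each $f^j$ satisfies conservation outside $\{s^j,t^j\}$, and each arc has $\lambda(a)\le c(a)$, with equality if $p_a>0$.
\end{lemma}
\begin{proof}
Consider the map that adds $\lambda(a)-c(a)$ to $p_a$, adds the inflow minus the outflow of $f^j$ at $v$ to $p_v^j$, and then truncates each coordinate to its interval. It is a continuous map from a box to itself, so it has a fixed point by Brouwer's theorem. Take such a point.

If the inflow of $f^j$ exceeds its outflow at some $v\notin\{s^j,t^j\}$, then $p_v^j=P$. By \eqref{eq:cutoff} the inflow is then zero, a contradiction. If the outflow is larger, then $p_v^j=-P$ and the outflow is zero, again a contradiction. If $\lambda(a)>c(a)$, then $p_a=P$ and so $\lambda(a)=0\le c(a)$, which is also impossible. Finally, $\lambda(a)<c(a)$ forces $p_a=0$.
\end{proof}

\begin{theorem}\label{thm:smf}
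Every instance of \smf\ with $k$ commodities has an integral stable flow for some aggregate capacities $c'$ with $\|c'-c\|_\infty\le\lfloor k/2\rfloor$ and the original commodity-specific capacities.
\end{theorem}
\begin{proof}
Take $p$ and $f$ from Lemma~\ref{lem:fixed}, and round each $f^j$ to $g^j$ by Lemma~\ref{lem:flowround}. Then $0\le g^j\le c^j$ and $|g(a)-\lambda(a)|\le k/2$. Put
\[
c'(a)=\begin{cases}g(a)&\text{if }p_a>0,\\ \max\{c(a),g(a)\}&\text{if }p_a=0.\end{cases}
\]
The flow $g$ is feasible for $c'$. By Lemma~\ref{lem:fixed}, the integer $|c'(a)-c(a)|$ is at most $k/2$.

Suppose that a walk $a_1,\dots,a_l$ blocks $g$ for commodity $j$. Say that $a=uv$ is \emph{restricted} by itself, by its tail or by its head if, respectively, the first, second or third term in \eqref{eq:cutoff} is less than $1$. Positions are positive integers and $g$ vanishes wherever $f$ does, so the following hold.
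\begin{itemize}
\item[(i)] If $a$ is restricted by itself, then $p_a>0$ and $g^{j'}(a)=0$ whenever $j\succ_aj'$.
\item[(ii)] If $a$ is restricted by its tail, then $p_u^j<0$ and $g^j(b)=0$ for all $b\in\delta(u)$ with $a\succ_u^jb$.
\item[(iii)] If $a$ is restricted by its head, then $p_v^j>0$ and $g^j(b)=0$ for all $b\in\rho(v)$ with $a\succ_v^jb$.
\end{itemize}

By (B1), $g^j(a_i)<c^j(a_i)$, and hence $f^j(a_i)<c^j(a_i)$. So each $a_i$ is restricted in some way. It is not restricted by itself, because by (i) it would then be saturated for $c'$ and violate (B4).

By (ii), (B2) and $p^j_{s^j}=0$, the arc $a_1$ is not restricted by its tail. So it is restricted by its head. If $a_i$ is restricted by its head $v$ and $i<l$, then $p_v^j>0$. By (ii), $a_{i+1}$ is then not restricted by its tail, so it too is restricted by its head. By induction, $a_l$ is restricted by its head. By (iii) and $p^j_{t^j}=0$, this contradicts (B3).
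\end{proof}

We note that Theorem~\ref{thm:smf} is an existence statement. Unlike the algorithm of \citet{Cs25}, it does not start from a given stable fractional flow, and it makes no claim about preserving the size of such a flow.

\subsection{The Lower Bound}

Let $k\ge2$, $r=k-1$ and $\Delta=\lfloor k/2\rfloor-1$, so that $2\Delta<r$. We build an instance that has no integral stable flow after any change of at most $\Delta$.

The idea is as follows. Each commodity $j\in[r]$ chooses a symbol $z_j\in[k]$ through the path of a single unit of flow. Commodity $k$ observes these choices and produces a weight on each pattern in $[k]^r$. Whatever the capacity changes, the pattern $z$ gets a large weight, and patterns that differ from $z$ in every coordinate get none. In turn, commodity $j$ reads the weights up to a small error and chooses a symbol that carries at most about a $1/k$ fraction of the weight. As $r<k$, some weight must lie on a pattern that differs from $z$ everywhere, which is a contradiction.

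Define
\[
\Pi=[k]^r,\qquad m=2\Delta rk|\Pi|+1,\qquad T=rm,\qquad\Theta=\{0,\dots,T\}^{\Pi}.
\]
For $\theta\in\Theta$ let $|\theta|=\sum_\pi\theta_\pi$. For each $j\in[r]$, fix by averaging a symbol $\sigma_j(\theta)\in[k]$ with
\begin{equation}\label{eq:light}
\sum_{\pi:\,\pi_j=\sigma_j(\theta)}\theta_\pi\le|\theta|/k .
\end{equation}

\paragraph{Shared arcs.} There are two kinds of shared arcs. They are vertex-disjoint from each other and avoid all vertices named below.
\begin{itemize}
\item[--] Each $\pi\in\Pi$ has $m$ \emph{test arcs}. They have aggregate capacity $r+\Delta$ and rank commodity $k$ last.
\item[--] For each $j\in[r]$, $\theta\in\Theta$ and $\pi\in\Pi$ there is a \emph{gate} $\gamma(j,\theta,\pi)$. It has aggregate capacity $T-\theta_\pi+1+\Delta$ and ranks commodity $k$ first.
\end{itemize}
All other connections are \emph{links}. A link is a path of two new arcs through a new vertex. It belongs to one commodity, and its arcs have aggregate capacity $T+1+\Delta$. A path \emph{through} a set of shared arcs visits them in any fixed order, using new links in between and at both ends.

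\paragraph{Commodity $j\in[r]$.} This commodity has its own vertices $s^j,t^j,w^j,o^j_1,\dots,o^j_k$ and uses:
\begin{itemize}
\item[--] a link from $s^j$ to $w^j$;
\item[--] for each $\theta\in\Theta$, a \emph{route} $R_j(\theta)$ from $w^j$ through the gates $\gamma(j,\theta,\pi)$, $\pi\in\Pi$, to $o^j_{\sigma_j(\theta)}$;
\item[--] for each $i\in[k]$, an \emph{exit} $X_j(i)$ from $o^j_i$ through all test arcs of the patterns with $\pi_j=i$ to $t^j$.
\end{itemize}
We set $c^j=1$ on these arcs and $c^j=0$ elsewhere. The vertices $w^j$ and $o^j_i$ prefer the arcs of routes with larger $|\theta|$.

\paragraph{Commodity $k$.} This commodity has its own vertices $s^k$, $t^k$ and $b_\pi$ for $\pi\in\Pi$. For each $\pi$ it uses:
\begin{itemize}
\item[--] each test arc of $\pi$, with a link from $s^k$ to its tail and a link from its head to $b_\pi$;
\item[--] a path from $b_\pi$ through all gates $\gamma(j,\theta,\pi)$, $j\in[r]$, $\theta\in\Theta$, to $t^k$;
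\item[--] for each of these gates, a \emph{bypass}, which is a link from its tail to its head.
\end{itemize}
We set $c^k=r$ on test arcs, $c^k=T+1$ on the other arcs just listed, and $c^k=0$ elsewhere. For commodity $k$, both ends of a gate prefer the gate to its bypass. All preferences are completed to strict orders arbitrarily.

\begin{theorem}\label{thm:smf-lower}
For every $k\ge2$, this instance has no integral stable flow for any aggregate capacities $c'$ with $\|c'-c\|_\infty<\lfloor k/2\rfloor$ and the original commodity-specific capacities.
\end{theorem}
\begin{proof}
Suppose that $g$ is an integral stable flow for some $c'$ with $\|c'-c\|_\infty\le\Delta$. Define $y_\pi$ so that $T-y_\pi$ is the total flow of commodity $k$ on the test arcs of $\pi$. Then $y\in\Theta$. By conservation, each gate $\gamma(j,\theta,\pi)$ and its bypass together carry exactly $T-y_\pi$ units of commodity $k$. Every link carries at most $T$ units, so its arcs are unsaturated.

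For $j\in[r]$, the arcs available to commodity $j$ form an acyclic network with a single unit-capacity link out of $s^j$. So $g^j$ is either zero, or one unit along this link, some route $R_j(\theta)$ and the exit $X_j(\sigma_j(\theta))$.

\begin{claim}\label{cl:large}
Each commodity $j\in[r]$ uses a route $R_j(\theta^j)$ with $|\theta^j|\ge|y|$.
\end{claim}

Suppose not. Then $j$ does not use $R_j(y)$. Each gate $\gamma(j,y,\pi)$ carries at most $T-y_\pi$ units and has modified capacity at least $T-y_\pi+1$. So all arcs of $R_j(y)$ satisfy (B1) and (B4).

The same is true of any exit that $j$ does not use. Indeed, a saturated test arc on it carries at least $r$ units, of which at most $r-1$ belong to commodities in $[r]$. So it carries some of commodity $k$, which it ranks below $j$.

If $g^j=0$, the walk from $s^j$ along $R_j(y)$ and $X_j(\sigma_j(y))$ blocks. Otherwise $j$ uses a route $R_j(\theta)$ with $|\theta|<|y|$. If $\sigma_j(\theta)=\sigma_j(y)$, then $R_j(y)$ blocks, as both of its ends prefer it to $R_j(\theta)$. If $\sigma_j(\theta)\ne\sigma_j(y)$, then $R_j(y)$ followed by $X_j(\sigma_j(y))$ blocks. This proves Claim~\ref{cl:large}.

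\begin{claim}\label{cl:close}
We have $\theta^j_\pi\le y_\pi+2\Delta$ for all $j\in[r]$ and $\pi\in\Pi$.
\end{claim}

The gate $\gamma=\gamma(j,\theta^j,\pi)$ carries a unit of commodity $j$, which it ranks below $k$. If its bypass carried flow, the single arc $\gamma$ would be a blocking walk for commodity $k$. So the bypass is empty, and
\[
T-y_\pi+1=g(\gamma)\le c'(\gamma)\le T-\theta^j_\pi+1+2\Delta .
\]
This proves Claim~\ref{cl:close}.

Define $z\in\Pi$ by $z_j=\sigma_j(\theta^j)$. Commodity $j\in[r]$ uses the test arcs of $\pi$ exactly when $\pi_j=z_j$.

\begin{claim}\label{cl:test}
We have $y_z\ge m$. If $\pi_j\ne z_j$ for all $j\in[r]$, then $y_\pi=0$.
\end{claim}

Each test arc of $z$ carries $r$ units of the commodities in $[r]$ and has modified capacity at most $r+2\Delta\le2r-1$. So it carries at most $r-1$ units of commodity $k$, and $y_z\ge m$.

If $\pi$ differs from $z$ everywhere, its test arcs carry only commodity $k$ and have modified capacity at least $r$. Suppose one of them carries fewer than $r$ units. Then it is unsaturated, and the walk from $s^k$ through it to $b_\pi$, and on along links and bypasses to $t^k$, blocks for commodity $k$. So each carries $r$ units, and $y_\pi=0$. This proves Claim~\ref{cl:test}.

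\medskip
For each $j\in[r]$, Claim~\ref{cl:close}, inequality \eqref{eq:light} and Claim~\ref{cl:large} give
\[
\sum_{\pi:\,\pi_j\ne z_j}y_\pi\ \ge\ \sum_{\pi:\,\pi_j\ne z_j}\theta^j_\pi-2\Delta|\Pi|\ \ge\ \Bigl(1-\frac1k\Bigr)|y|-2\Delta|\Pi| .
\]
By Claim~\ref{cl:test}, every pattern with $y_\pi>0$ agrees with $z$ in some coordinate. Hence
\[
|y|\ \le\ \sum_{j=1}^r\ \sum_{\pi:\,\pi_j=z_j}y_\pi\ \le\ \frac{k-1}{k}\,|y|+2\Delta r|\Pi| .
\]
So $|y|\le2\Delta rk|\Pi|=m-1$, which contradicts $y_z\ge m$.
\end{proof}

\section{Conclusions}

The worst-case capacity change needed for stability is $\Theta(\sqrt\ell)$ for hypergraph matching and for common quotas, and it is exactly $\lfloor k/2\rfloor$ for multicommodity flows. For the two matching models, this shows that rounding a solution of Scarf's lemma is optimal up to a constant factor among all methods.

The constants $1/4$ and $10$ are far apart, and we do not know the best one. For edges of size four, our bounds leave open whether the optimal change is one or two. Our flow instances are very large as a function of $k$, and it would be interesting to know how large a network must be before a change of order $k$ becomes necessary.

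\end{document}
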